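\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.9cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Es}{\mathcal{E}_s}
\newcommand{\Os}{\mathcal{O}_s}
\newcommand{\El}{\mathcal{E}_l}
\newcommand{\Ol}{\mathcal{O}_l}
\newcommand{\CN}{C^{\mathrm N}}
\newcommand{\CD}{C^{\mathrm D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
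\newcommand{\iu}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{A variational proof of the existence of edge modes in dislocated systems of subwavelength resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain of pairs of subwavelength resonators has a band gap. A theorem of Ammari, Davies and Hiltunen says that pulling one pair apart creates two mid-gap frequencies, which merge as the dislocation grows. We give a short proof, built from two electrostatic potentials of a single resonator. It needs no diluteness and covers every positive dislocation, as those authors conjectured. The frequencies in question are those of the leading order in the material contrast. We prove that this approximation is valid uniformly in the dislocation. We also prove that the theorem cannot hold for exact real frequencies, because the chain radiates.
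\end{abstract}

\vspace{0.3cm}
\noindent\textbf{Mathematics Subject Classification (MSC2020):} 35J05, 35P15, 31B15, 47A75.
\vspace{0.3cm}

\section{Introduction}

An inclusion whose material parameters contrast strongly with those of its surroundings resonates at wavelengths far larger than its size. A periodic array of such inclusions can have a band gap at these low frequencies, and a defect can then trap waves whose frequency lies in the gap. It is useful to be able to choose where in the gap that frequency sits.

Ammari, Davies and Hiltunen \cite{ADH} proposed to do this by dislocating the chain of resonator pairs studied in \cite{ADHY}. The chain lies in $\R^3$, its spacings are alternately short and long, and one short spacing is increased by $d$. Their main theorem \cite[Section 3.5]{ADH} concerns resonators of small size $\varepsilon$ and small contrast parameter $\delta$. It states that there are two mid-gap frequencies for every $d\geq d_0$, where $d_0=O(\varepsilon)$, and that they have a common limit as $d\to\infty$. They conjectured that the same holds for all $d>0$. Their proof uses fictitious sources and layer potentials, with separate analyses of small dislocations, whole numbers of periods and non-overlapping dislocations. It involves block Toeplitz matrices, addition theorems and dilute asymptotics of lattice sums.

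In this work we prove the theorem for all $d>0$ by one argument, with no smallness assumption on the resonators (Theorem~\ref{thm:main}). The dislocated chain has a mirror plane, so its modes solve either a Neumann or a Dirichlet problem on a half-space. Each of these problems has at most one eigenvalue in the gap. Moving the mirror away from the resonators raises the Neumann energy and lowers the Dirichlet energy. This pushes one eigenvalue into the gap from below and one from above. Since the Neumann energy is always the smaller of the two, the eigenvalues cannot pass each other, and so neither can leave the gap.

The meaning of ``mid-gap frequency'' needs care. In \cite{ADH} the term is defined as an exact real frequency with a localized outgoing mode, but the Toeplitz system from which the frequencies are obtained holds only to leading order in $\delta$. The distinction matters. We show in Proposition~\ref{prop:rad} that when $d$ is a multiple of the period there is no exact mode of this kind, for any $\delta>0$. So the literal statement is false, and we prove the theorem for the leading-order frequencies, which are given by the capacitance operator. To connect them with the Helmholtz problem, we prove that for small $\delta>0$ the response of the resonators within the gap concentrates at these two frequencies, uniformly in $d$ (Theorem~\ref{thm:delta}). Neither of these two complements is used in the proof of Theorem~\ref{thm:main}.

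The ingredients have a long history. Bounding a capacitance from above by trial potentials and from below by trial fields is the method of Dirichlet and Thomson \cite{PS}. Dirichlet--Neumann comparison was used for high-contrast band gaps in \cite{HL}, and variational arguments for the band edges of resonator chains appear in \cite{ADH,AQ}. For ordinary differential operators, the ordering of Dirichlet and Neumann eigenvalues is known to govern interface modes \cite{DPR}, and a dislocated dimer medium was treated by transfer matrices in \cite{CD}. That method is not available here, since the interactions in the chain decay very slowly \cite{ABQU}. A different variational approach to dislocations is given in \cite{HK}. Lemma~\ref{lem:schur} is an elementary case of the min-max principles for gaps in \cite{GS,DES}. The slowly damped Bloch waves in Lemma~\ref{lem:edges} follow the usual proof that a perturbation of definite sign binds a state at a threshold \cite{Simon}; see \cite{KS} for a result of this type in periodic media. Theorem~\ref{thm:delta} is an analogue of the resolvent convergence proved in \cite{AMQ} for arrays filling the plane. We do not use any result of \cite{ADH}.

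\section{Preliminaries}

In this section we describe the array, define its capacitance operator and construct a cut-off function. We write $x=(x_1,x')\in\R\times\R^2$, $\bv=(1,0,0)$ and $\N=\{0,1,2,\dots\}$. The inner product and norm of $\ell^2$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and the norm of $L^2(\Omega)$ is $\|\cdot\|_\Omega$. Outside the appendix, all spaces are real. The letter $K$ denotes constants independent of $d$ and $\delta$.

\subsection{Geometry and Helmholtz problem}\label{sec:geom}

Fix a period $L$ and a spacing $l$ with $L/2<l<L$, and let $s=L-l$, so that $s<l$. Let $B$ be a bounded, connected Lipschitz domain which is invariant under $x_1\mapsto-x_1$ and satisfies $\overline B\subset\{|x_1|<s/2\}$. The resonators are
\[
D_{2k-1}=B+(kL-s/2)\bv,\qquad D_{2k}=B+(kL+s/2)\bv,\qquad k\in\Z,
\]
and the array with dislocation $d\geq0$ is
\[
\C_d=\bigcup_{n\geq0}D_n\ \cup\ \bigcup_{n<0}(D_n-d\bv).
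\]
Up to a translation, this is the array of \cite{ADH} with $l/L>1/2$. In the dilute regime considered there, $B$ is a fixed shape scaled by a small factor $\varepsilon$, and our assumptions hold.

The resonator $D_n$ lies in the \emph{cell} $S_n=\{nL/2<x_1<(n+1)L/2\}$. Neighbouring cells are mirror images of each other. We call the planes $x_1=kL$ \emph{short} and the planes $x_1=(k+\frac12)L$ \emph{long}, after the spacing that they bisect. Each cell has one face of each kind. The array $\C_d$ is symmetric about the boundary of the half-space $H_d=\{x_1>-d/2\}$, which contains the resonators $D_n$, $n\in\N$ (Figure~\ref{fig:array}).

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \x in {-4.5,-2.5,0.5,2.5,3.5,5.5,6.5} \draw (\x,0) circle (0.22);
\foreach \x/\n in {0.5/0,2.5/1,3.5/2,5.5/3,6.5/4} \node at (\x,-0.55) {\small $D_{\n}$};
\foreach \x in {0,3,6} \draw[dotted,thick] (\x,-0.9) -- (\x,0.9);
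\foreach \x in {1.5,4.5,7.5} \draw[dashed] (\x,-0.9) -- (\x,0.9);
\draw[very thick] (-1,-0.9) -- (-1,0.9);
\node at (-1,-1.2) {\small $-d/2$};
\node at (0,-1.2) {\small $0$};
\node at (1.5,-1.2) {\small $L/2$};
\node at (3,-1.2) {\small $L$};
\draw[<->] (-2.5,1.1) -- (0.5,1.1) node[midway,above] {\small $s+d$};
\draw[<->] (0.5,1.1) -- (2.5,1.1) node[midway,above] {\small $l$};
\draw[<->] (2.5,1.1) -- (3.5,1.1) node[midway,above] {\small $s$};
\node at (8.3,0) {$\cdots$};
\node at (-5.4,0) {$\cdots$};
\end{tikzpicture}
\caption{The dislocated array, with its mirror plane (solid), short planes (dotted) and long planes (dashed).}
\label{fig:array}
\end{figure}

Let $\sigma_d$ equal $1$ in $\C_d$ and $\delta$ elsewhere. The Helmholtz problem is
\begin{equation}\label{eq:helm}
\nabla\cdot\sigma_d\nabla u+\omega^2\sigma_du=0\quad\text{in }\R^3.
\end{equation}
Equivalently, $\Delta u+\omega^2u=0$ away from $\p\C_d$, while $u|_+=u|_-$ and $\delta\,\p_\nu u|_+=\p_\nu u|_-$ on $\p\C_d$.

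\subsection{Capacitance operator}\label{sec:cap}

Let $\Omega$ be $\R^3$, or a half-space or slab with faces normal to $\bv$ that avoid the resonators. We denote by $\V(\Omega)$ the space of functions $u$ that are $H^1$ on bounded parts of $\Omega$, equal a constant $u_n$ on the $n$th resonator in $\Omega$, and satisfy
\[
\|u\|_{\V}^2:=\|\nabla u\|_\Omega^2+\|[u]\|^2<\infty,\qquad\text{where }[u]=(u_n)_n.
\]
Suppose that we prescribe the values $[u]$, and possibly the trace of $u$ on some faces. By Poincar\'e's inequality on bounded sets, the gradients of the admissible functions form a closed affine subspace of $L^2(\Omega)^3$. Hence the energy $\|\nabla u\|_\Omega^2$ has a unique minimizer. It is harmonic, and therefore analytic, outside the resonators, which gives the following principle.
\begin{quote}
(UC)\quad A minimizer that equals a constant $c$ on an open slab containing no resonator equals $c$ on every resonator in $\Omega$.
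\end{quote}

The \emph{capacitance operator} of $\C_d$ is the self-adjoint operator on $\ell^2(\Z)$ defined by
\[
\langle C_dv,v\rangle=\min\big\{\|\nabla u\|^2_{\R^3}:u\in\V(\R^3),\ [u]=v\big\}.
\]
It is bounded uniformly in $d$, as one sees by using translates of one bump function. The minimizer $V$ depends linearly on $v$ and satisfies
\begin{equation}\label{eq:EL}
\int_{\R^3}\nabla V\cdot\nabla\varphi=\langle C_dv,[\varphi]\rangle,\qquad\varphi\in\V(\R^3).
\end{equation}
For $d=0$, this is the real-space form of the quasiperiodic capacitance matrix $C^\alpha$ of \cite{ADH}; see \cite{ADHconv,ABQU}. A point $\lambda$ of the spectrum corresponds to the leading-order frequency
\begin{equation}\label{eq:freq}
\omega=\sqrt{\delta\lambda/|B|},
\end{equation}
where $|B|$ is the volume of $B$. We call $\omega$ a \emph{mid-gap frequency} if $\lambda$ is an eigenvalue of $C_d$ that lies in the band gap of $C_0$.

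\subsection{A cut-off function}

The following lemma is needed only for the limits $d\to\infty$ and $\delta\to0$.

\begin{lem}\label{lem:cutoff}
For each $\eta>0$ there are $M>0$ and a Lipschitz function $\chi:\R^3\to[0,1]$, equal to $1$ on $D_n$ for $n\in\N$ and to $0$ for $x_1\leq-M$, such that for all $d\geq0$ and $u\in\V(H_d)$,
\[
\|u\nabla\chi\|_{H_d}\leq\eta\|u\|_\V,\qquad\|\chi u\|_{H_d}\leq M\|u\|_\V.
\]
\end{lem}

\begin{proof}
Let $\varrho(x)$ be $3$ plus the distance from $x$ to the half-axis $\{x_1\geq0,\ x'=0\}$. We claim that
\begin{equation}\label{eq:hardy}
\int_{H_d}\frac{u^2}{\varrho^2\log^2\varrho}\leq K\|u\|_\V^2.
\end{equation}
Extend $u$ evenly to $\R^3$. The Sobolev and Hardy inequalities \cite[Section II.6]{Galdi} give a constant $c$ with $u-c\in L^6(\R^3)$ and $\int(u-c)^2|x|^{-2}\leq4\int|\nabla u|^2$. Since $u_n\to0$, we have $c=0$. This bounds the part of \eqref{eq:hardy} with $x_1<0$, where $\varrho\geq|x|$. For $x_1>0$ we have $\varrho=3+|x'|$. Fix $R\geq1$ such that the resonators lie in $\{|x'|<R\}$. The one-dimensional Hardy inequality in the variable $\log(|x'|/R)$ gives the planar estimate
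\[
\int_{\R^2}\frac{f^2}{\varrho^2\log^2\varrho}\leq K\int_{\R^2}|\nabla f|^2+K\int_{|x'|<R}f^2.
\]
We apply it to $f=u(x_1,\cdot)$ and integrate in $x_1$. By Poincar\'e's inequality, the integral of $u^2$ over $S_n\cap\{|x'|<R\}$ is at most $K(\|\nabla u\|_{S_n}^2+u_n^2)$. Summing over $n$ proves \eqref{eq:hardy}.

Now take $\chi=\min\{1,(2-t\log\log\varrho)_+\}$ with $t>0$ small. Then $\chi=1$ on the resonators, $|\nabla\chi|\leq t/(\varrho\log\varrho)$, and $\varrho$ is bounded on the support of $\chi$.
\end{proof}

\section{Infinite dislocated system}\label{sec:infinite}

In Section~\ref{sec:periodic} we obtain the band gap from two potentials on a single cell. In Section~\ref{sec:half} we split the dislocated problem into its even and odd parts, and in Section~\ref{sec:scalar} we reduce each part to a scalar equation. Section~\ref{sec:edges} determines the signs in these equations near the band edges. The theorem follows in Section~\ref{sec:mainthm}.

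\subsection{Periodic system}\label{sec:periodic}

Among the functions in $\V(S_0)$ that equal $1$ on $D_0$, let $U$ minimize the energy subject to vanishing on the long face, and let $W$ minimize it subject to vanishing on the short face. Set
\[
a=\|\nabla U\|_{S_0}^2,\qquad b=\|\nabla W\|_{S_0}^2,\qquad\kappa=\int_{S_0}\nabla U\cdot\nabla W.
\]

\begin{lem}\label{lem:ab}
We have $0<a<b$.
\end{lem}

\begin{proof}
Since $U$ is not constant, $a>0$. The function equal to $W(s-x_1,x')$ for $0<x_1<s$ and to $0$ for $s<x_1<L/2$ is a competitor for $U$, with energy at most $b$. By (UC), it is not the minimizer.
\end{proof}

Extend $U$ and $W$ to $\R^3$ by repeated even reflection in the faces of the cells. Then $U$ vanishes on all long planes and $W$ on all short planes. We identify a sequence $v\in\ell^2(\Z)$ with the step function equal to $v_n$ on $S_n$. With this convention,
\begin{equation}\label{eq:gram}
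\|v\nabla U+w\nabla W\|_{\R^3}^2=a\|v\|^2+2\kappa\langle v,w\rangle+b\|w\|^2.
\end{equation}
We will use the sequences that are even or odd across every short plane, or across every long plane:
\begin{align*}
\Es&=\{v:v_{2k-1}=v_{2k}\text{ for all }k\},&\Os&=\{v:v_{2k-1}=-v_{2k}\text{ for all }k\},\\
\El&=\{v:v_{2k}=v_{2k+1}\text{ for all }k\},&\Ol&=\{v:v_{2k}=-v_{2k+1}\text{ for all }k\}.
\end{align*}
Even sequences give trial potentials, and odd sequences give trial fields.

\begin{lem}\label{lem:trial}
Consider the periodic array $\C_0$.
\begin{itemize}
\item[(i)] If $p\in\Es$ and $h\in\El$, then $pU$ and $hW$ belong to $\V(\R^3)$, with values $p$ and $h$.
\item[(ii)] If $g\in\Ol$, $q\in\Os$ and $u\in\V(\R^3)$, then
\[
\int g\nabla U\cdot\nabla u=a\langle g,[u]\rangle,\qquad\int q\nabla W\cdot\nabla u=b\langle q,[u]\rangle.
\]
\end{itemize}
If the sequences vanish for $n<0$, the same statements hold with $\V(H_d)$ in place of $\V(\R^3)$, for every $d\geq0$.
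\end{lem}

\begin{proof}
The step function $p$ jumps only where $U=0$, and $h$ jumps only where $W=0$. This gives (i).

If $\varphi\in\V(S_{2k})$ vanishes on the long face, then $\varphi-\varphi_{2k}U$ is an admissible variation of $U$, so $\int_{S_{2k}}\nabla U\cdot\nabla\varphi=a\varphi_{2k}$. Take for $\varphi$ the difference between $u$ and its reflection in that face. We get
\[
\int_{S_{2k}}\nabla U\cdot\nabla u-\int_{S_{2k+1}}\nabla U\cdot\nabla u=a(u_{2k}-u_{2k+1}).
\]
Multiplying by $g_{2k}$ and summing gives the first identity in (ii). The second follows in the same way by reflection in the short planes. If the sequences vanish for $n<0$, only cells in $\{x_1>0\}$ are involved.
\end{proof}

By (i), there is a function with values $p\in\Es$ and energy $a\|p\|^2$. By (ii) and the Cauchy--Schwarz inequality, every $u$ with values $q\in\Os$ satisfies $b\|q\|^2\leq\sqrt b\,\|q\|\,\|\nabla u\|_{\R^3}$. Thus $T=C_0$ satisfies
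\begin{equation}\label{eq:bracket}
\langle Tp,p\rangle\leq a\|p\|^2\quad(p\in\Es),\qquad\langle Tq,q\rangle\geq b\|q\|^2\quad(q\in\Os).
\end{equation}
For any self-adjoint $T$ satisfying \eqref{eq:bracket} and any $\lambda\in(a,b)$, the cross terms cancel in
\begin{equation}\label{eq:infsup}
\langle(T-\lambda)(p+q),q-p\rangle\geq(\lambda-a)\|p\|^2+(b-\lambda)\|q\|^2.
\end{equation}
Since $\|q-p\|=\|p+q\|$, the compression of $T-\lambda$ to $\Es\oplus\Os$ is bounded below. Being self-adjoint, it is invertible. As $\ell^2(\Z)=\Es\oplus\Os$, we have proved the following.

\begin{prop}\label{prop:gap}
The operator $C_0$ has no spectrum in $(a,b)$.
\end{prop}

\begin{rmk}
Continue $U$ evenly across the short planes and oddly across the long ones, and do the opposite for $W$. This gives two antiperiodic functions, harmonic outside the resonators, whose flux on each resonator is respectively $a$ and $b$ times their value. So $a$ and $b$ are the two eigenvalues of $C^{\pi/L}$, and $(a,b)$ is exactly the band gap of \cite{ADH}.
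\end{rmk}

\subsection{Even and odd modes}\label{sec:half}

Define operators on $\ell^2(\N)$ by
\begin{align*}
\langle\CN_dv,v\rangle&=\min\big\{\|\nabla u\|_{H_d}^2:u\in\V(H_d),\ [u]=v\big\},\\
\langle\CD_dv,v\rangle&=\min\big\{\|\nabla u\|_{H_d}^2:u\in\V(H_d),\ [u]=v,\ u=0\text{ on }\p H_d\big\}.
\end{align*}
Data that are even or odd about the mirror plane have minimizers of the same parity. Therefore $C_d$ is unitarily equivalent to $\CN_d\oplus\CD_d$. We also allow $d=\infty$, with $H_\infty=\R^3$ and only the resonators $D_n$, $n\in\N$, present. In that case both formulas give the capacitance operator $C_\infty$ of the half-array in free space. We write $T<T'$ if $\langle Tv,v\rangle<\langle T'v,v\rangle$ for all $v\neq0$.

\begin{lem}\label{lem:mono}
For $0\leq d<d'<\infty$ we have
\[
\CN_d<\CN_{d'}<C_\infty<\CD_{d'}<\CD_d.
\]
Moreover, $\CN_d$ and $\CD_d$ are norm continuous in $d\in[0,\infty)$, and $\|\CD_d-\CN_d\|\to0$ as $d\to\infty$.
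\end{lem}

\begin{proof}
Let $0\leq d<d'\leq\infty$. Restricting the minimizer from $H_{d'}$ to $H_d$ shows that $\CN_d\leq\CN_{d'}$. Extending the minimizer by zero from $H_d$ to $H_{d'}$ shows that $\CD_{d'}\leq\CD_d$. In either case, equality at $v$ means that the minimizer on $H_{d'}$ is constant on $H_{d'}\setminus H_d$. By (UC), $v$ is then a constant sequence, so $v=0$.

For continuity, fix $t>0$ such that $\{0<x_1<t\}$ contains no resonator, and stretch the slab $\{-d/2<x_1<t\}$ affinely onto $\{-d'/2<x_1<t\}$. This changes every energy by a factor between $\theta^{-1}$ and $\theta$, where $\theta=(d'+2t)/(d+2t)$.

Finally, take $\chi$ and $M$ from Lemma~\ref{lem:cutoff} and let $d\geq2M$. If $u$ is the minimizer for $\langle\CN_dv,v\rangle$, then $\chi u$ is a competitor for $\langle\CD_dv,v\rangle$. Hence $\langle\CD_dv,v\rangle^{1/2}\leq\langle\CN_dv,v\rangle^{1/2}+K\eta\|v\|$, and $\eta$ was arbitrary.
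\end{proof}

\subsection{Reduction to a scalar equation}\label{sec:scalar}

For the rest of Section~\ref{sec:infinite}, we regard $\ell^2(\N)$ as the sequences vanishing for $n<0$, and we intersect the four subspaces above with it. The resonator $D_0$ has lost its partner, so the elements of $\Es$ and $\Os$ vanish at $n=0$. With $e_0=(1,0,0,\dots)$, we have
\[
\ell^2(\N)=\R e_0\oplus\Es\oplus\Os.
\]
By the last statement of Lemma~\ref{lem:trial}, the inequalities \eqref{eq:bracket} hold for $\CN_d$ and $\CD_d$. By Lemma~\ref{lem:mono}, they also hold for $C_\infty$.

\begin{lem}\label{lem:schur}
To every bounded self-adjoint operator $T$ on $\ell^2(\N)$ satisfying \eqref{eq:bracket} one can associate a continuous function $F_T:(a,b)\to\R$ with the following properties, where $Q_\lambda(v)=\langle(T-\lambda)v,v\rangle$.
\begin{itemize}
\item[(i)] The spectrum of $T$ in $(a,b)$ is the zero set of $F_T$, and it consists of simple eigenvalues.
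\item[(ii)] If $v_0=1$, then $\inf_{q\in\Os}Q_\lambda(v+q)\leq F_T(\lambda)\leq\sup_{p\in\Es}Q_\lambda(v+p)$.
\item[(iii)] If $T'$ is another such operator and $T-\lambda<T'-\lambda'$, then $F_T(\lambda)<F_{T'}(\lambda')$. In particular, $F_T$ is strictly decreasing.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:infsup}, the compression of $T-\lambda$ to $e_0^\perp=\Es\oplus\Os$ is invertible. So there is a unique $w\in e_0+e_0^\perp$, continuous in $\lambda$, for which $(T-\lambda)w$ is a multiple of $e_0$. Define $F_T$ by $(T-\lambda)w=F_T(\lambda)e_0$. This is the Schur complement: $T-\lambda$ is invertible if $F_T(\lambda)\neq0$, and has kernel $\R w$ otherwise. This proves (i).

For $z\perp e_0$ we have $Q_\lambda(w+z)=F_T(\lambda)+Q_\lambda(z)$. Hence, by \eqref{eq:bracket},
\[
Q_\lambda\leq F_T(\lambda)\ \text{ on }w+\Es,\qquad Q_\lambda\geq F_T(\lambda)\ \text{ on }w+\Os.
\]
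Two affine spaces $v+\Es$ and $v'+\Os$ with $v_0=v'_0=1$ always meet, and this gives (ii). For (iii), let $w'$ be the vector associated with $T'$ and $\lambda'$, and take $v\in(w+\Os)\cap(w'+\Es)$. Then
\[
F_T(\lambda)\leq\langle(T-\lambda)v,v\rangle<\langle(T'-\lambda')v,v\rangle\leq F_{T'}(\lambda').\qedhere
\]
\end{proof}

Thus $T$ has at most one eigenvalue in $(a,b)$, which we denote by $\lambda(T)$ when it exists. If $\lambda(T)$ and $\lambda(T')$ both exist, then (iii) rules out $T-\lambda(T)<T'-\lambda(T')$, as well as the reverse inequality. Consequently,
\begin{equation}\label{eq:compare}
T<T'\implies\lambda(T)<\lambda(T'),\qquad\text{and}\qquad|\lambda(T)-\lambda(T')|\leq\|T-T'\|.
\end{equation}

\subsection{Behaviour at the band edges}\label{sec:edges}

The next lemma is the main step. We test with the two band-edge waves, damped slowly along the chain. The dislocation improves each test by a fixed amount, while the cost of the damping tends to zero.

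\begin{lem}\label{lem:edges}
Let $0<d<\infty$. Then $F_{\CN_d}(\lambda)>0$ for $\lambda$ close to $a$, and $F_{\CD_d}(\lambda)<0$ for $\lambda$ close to $b$.
\end{lem}

\begin{proof}
For $0<r<1$, define $h\in\El$ and $g\in\Ol$ by
\[
h_{2k}=h_{2k+1}=(-r)^k,\qquad g_n=(-1)^nh_n,\qquad k,n\in\N.
\]
Then $h_0=g_0=1$, and $h_{2k}+h_{2k-1}=g_{2k}-g_{2k-1}=(1-r)(-r)^{k-1}$ for $k\geq1$. The squares of these numbers sum to at most $1-r$, so
\begin{equation}\label{eq:small}
|\langle h,p\rangle|\leq\sqrt{1-r}\,\|p\|\quad(p\in\Es),\qquad|\langle g,q\rangle|\leq\sqrt{1-r}\,\|q\|\quad(q\in\Os).
\end{equation}
Let $\Sigma=\{-d/2<x_1<L/2\}$ be the first cell, enlarged by the dislocation.

\medskip\noindent\emph{Upper edge.}
For $p\in\Es$, the function $hW+pU$ is a competitor for $\CD_d$ with values $h+p$. On $\Sigma$ it equals $W$ extended by zero, whatever $r$ and $p$ are. By (UC), this is not the minimizer on $\Sigma$ with the same traces and the same value on $D_0$. Replacing it by that minimizer lowers the energy by some $\gamma_1>0$, independent of $r$ and $p$. By \eqref{eq:gram},
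\begin{equation}\label{eq:upper}
\langle(\CD_d-b)(h+p),h+p\rangle\leq-\gamma_1-(b-a)\|p\|^2-2(b-\kappa)\langle h,p\rangle.
\end{equation}

\medskip\noindent\emph{Lower edge.}
For $q\in\Os$, let $u$ be the minimizer for $\CN_d$ with values $g+q$, and let $\bj=g\nabla U+q\nabla W$. Lemma~\ref{lem:trial}(ii) gives $\int\bj\cdot\nabla u=\langle ag+bq,g+q\rangle$. Expanding $\|\nabla u-\bj\|_{H_d}^2$ and using \eqref{eq:gram}, we obtain the identity
\[
\|\nabla u\|_{H_d}^2-a\|g+q\|^2=\|\nabla u-\bj\|_{H_d}^2+(b-a)\|q\|^2+2(b-\kappa)\langle g,q\rangle.
\]
On $\Sigma$, the field $\bj$ equals $\nabla U$ extended by zero, whatever $r$ and $q$ are. It does not belong to the closed set $\{\nabla\varphi:\varphi\in\V(\Sigma),\ \varphi_0=1\}$. Indeed, if it did, $U$ would have a constant trace on the short face. That trace is square integrable, because $U$ vanishes on the other face, so it would be zero. Then $U$ would be a competitor for $W$, giving $b\leq a$ and contradicting Lemma~\ref{lem:ab}. Hence $\|\nabla u-\bj\|_\Sigma^2\geq\gamma_2$ for some $\gamma_2>0$, independent of $r$ and $q$, and
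\begin{equation}\label{eq:lower}
\langle(\CN_d-a)(g+q),g+q\rangle\geq\gamma_2+(b-a)\|q\|^2+2(b-\kappa)\langle g,q\rangle.
\end{equation}

\medskip\noindent\emph{Conclusion.}
By \eqref{eq:small}, we can fix $r$ so close to $1$ that, in each of \eqref{eq:upper} and \eqref{eq:lower}, the last term is at most half the sum of the other two in absolute value, for all $p$ and $q$. There is then a constant $c>0$ such that
\[
\langle(\CD_d-b)v,v\rangle\leq-c\|v\|^2\ \text{ on }h+\Es,\qquad\langle(\CN_d-a)v,v\rangle\geq c\|v\|^2\ \text{ on }g+\Os.
\]
On both sets $\|v\|\geq1$. So Lemma~\ref{lem:schur}(ii) gives $F_{\CD_d}(\lambda)<0$ for $\lambda>b-c$, and $F_{\CN_d}(\lambda)>0$ for $\lambda<a+c$.
\end{proof}

\subsection{Theorem on mid-gap frequencies}\label{sec:mainthm}

\begin{thm}\label{thm:main}
Let the array be as in Section~\ref{sec:geom}. For every $d>0$, the spectrum of $C_d$ in the band gap $(a,b)$ consists of exactly two simple eigenvalues $\lambda_1(d)<\lambda_2(d)$, with an even and an odd eigenvector respectively. Both are continuous in $d$. As $d$ runs from $0$ to $\infty$, $\lambda_1(d)$ increases strictly from $a$ to $\lambda_\infty$ and $\lambda_2(d)$ decreases strictly from $b$ to $\lambda_\infty$, where $\lambda_\infty$ is the unique eigenvalue of $C_\infty$ in $(a,b)$.

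In particular, for every $d>0$ there are exactly two mid-gap frequencies $\omega_j(d)=\sqrt{\delta\lambda_j(d)/|B|}$, $j=1,2$, and both converge to $\omega_\infty=\sqrt{\delta\lambda_\infty/|B|}$ as $d\to\infty$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:mono} and \ref{lem:schur}(iii),
\[
F_{\CN_d}<F_{C_\infty}<F_{\CD_d}\quad\text{on }(a,b).
\]
By Lemma~\ref{lem:edges}, all three functions are therefore positive near $a$ and negative near $b$. So each has exactly one zero. Call these zeros $\lambda_1(d)$, $\lambda_\infty$ and $\lambda_2(d)$, respectively. Lemma~\ref{lem:mono} and \eqref{eq:compare} show that $\lambda_1(d)<\lambda_\infty<\lambda_2(d)$, that $\lambda_1$ and $\lambda_2$ are continuous and strictly monotone, and that
\[
\lambda_2(d)-\lambda_1(d)\leq\|\CD_d-\CN_d\|\to0\quad\text{as }d\to\infty.
\]
As $d\to0$, the monotone limits of $\lambda_1(d)$ and $\lambda_2(d)$ lie in the spectrum of $C_0$, by norm continuity. By Proposition~\ref{prop:gap}, they must be $a$ and $b$.
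\end{proof}

\begin{corollary}
Every frequency in the band gap other than $\omega_\infty$ is a mid-gap frequency for exactly one dislocation $d>0$.
\end{corollary}

\begin{rmk}
If the chain is cut along a long plane instead, which is the case $l/L<1/2$ of \cite{ADH}, then all short pairs stay intact. The proof of Proposition~\ref{prop:gap} applies unchanged, and there is no mid-gap frequency for any $d$.
\end{rmk}

\section{Small positive contrast}\label{sec:delta}

We now justify \eqref{eq:freq} for the infinite dislocated array. Problem \eqref{eq:helm} reads $Au=\omega^2u$, where $A$ is the self-adjoint operator on $\Hc=L^2(\R^3,\sigma_d\,\mathrm dx)$ given by the form $\int\sigma_d|\nabla u|^2$ on $H^1(\R^3)$. Let $P$ be multiplication by the indicator function of $\C_d$. Let $J:\ell^2(\Z)\to\Hc$ be the isometry for which $Jv$ equals $|B|^{-1/2}v_n$ on the $n$th resonator and $0$ outside $\C_d$.

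\begin{thm}\label{thm:delta}
For every continuous function $f$ on $[0,\infty)$ that tends to $0$ at infinity,
\[
\lim_{\delta\to0}\ \sup_{d\geq0}\ \big\|f\big(|B|A/\delta\big)P-Jf(C_d)J^*\big\|=0.
\]
\end{thm}

\begin{proof}
Rescale lengths so that $|B|=1$, and let $\delta\leq1$. Put $G=(A/\delta+1)^{-1}$ and $G_0=J(C_d+1)^{-1}J^*$. Since
\[
G^kP-G_0^k=G^{k-1}(GP-G_0)+(G^{k-1}P-G_0^{k-1})G_0,\qquad k\geq2,
\]
the Weierstrass theorem reduces the claim to $\sup_d\|GP-G_0\|\to0$.

Let $\phi\in L^2(\C_d)$ have norm $1$. Then $u=G\phi$ is characterized by
\[
\mathfrak a(u,\varphi):=\int\sigma_d\big(\delta^{-1}\nabla u\cdot\nabla\varphi+u\varphi\big)=\int_{\C_d}\phi\varphi,\qquad\varphi\in H^1(\R^3).
\]
Let $v=(C_d+1)^{-1}J^*\phi$ and let $V$ be the minimizer with values $v$, so that $\|V\|_\V\leq1$. Given $\eta\in(0,1)$, take the cut-off of Lemma~\ref{lem:cutoff} on $H_d$, extend it evenly across the mirror plane, and put $w=\chi V$. Then $\|w\|_{\R^3}\leq M$ and $\|\nabla w\|_{\R^3}\leq\|\nabla V\|_{\R^3}+\eta$. Since $[w]=[V]$, \eqref{eq:EL} gives
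\[
\|\nabla(w-V)\|_{\R^3}^2=\|\nabla w\|_{\R^3}^2-\|\nabla V\|_{\R^3}^2\leq3\eta.
\]

Now let $\mathfrak a(\varphi,\varphi)=1$, so that $\|\nabla\varphi\|_{\R^3}\leq1$ and $\|\nabla\varphi\|_{\C_d}\leq\sqrt\delta$. On each resonator, subtract from $\varphi$ its mean and extend the difference to a fixed neighbourhood. By Poincar\'e's inequality, this gives $\varphi'$ with $\|\varphi'\|_{H^1}\leq K\sqrt\delta$, such that $\varphi-\varphi'\in\V(\R^3)$ has values $J^*\varphi$. Applying \eqref{eq:EL} to $\varphi-\varphi'$ and using $C_dv=J^*\phi-v$, we find that
\[
\mathfrak a(w-u,\varphi)=\int_{\R^3}\nabla(w-V)\cdot\nabla\varphi+\int_{\R^3}\nabla V\cdot\nabla\varphi'-\int_{\C_d}\phi\varphi'+\delta\int_{\R^3\setminus\C_d}w\varphi.
\]
The right-hand side is at most $\sqrt{3\eta}+(2K+M)\sqrt\delta$. This number therefore bounds $\mathfrak a(w-u,w-u)^{1/2}$, and hence $\|w-u\|_\Hc$. Also $\|w-G_0\phi\|_\Hc\leq M\sqrt\delta$. These bounds do not depend on $d$ or $\phi$. Letting $\delta\to0$ and then $\eta\to0$ completes the proof.
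\end{proof}

\begin{corollary}\label{cor:delta}
Fix $\eta>0$, and let $v^{(j)}$ be a unit eigenvector of $C_d$ for $\lambda_j(d)$. As $\delta\to0$, the following hold uniformly in $d>0$.
\begin{itemize}
\item[(i)] The function $Jv^{(j)}$ is within $o(1)$ of the spectral subspace of $A$ for $|\omega^2-\omega_j(d)^2|\leq\eta\delta/|B|$.
\item[(ii)] Suppose that a unit vector in $\Hc$ has spectral support in the band gap, at distance at least $\eta\delta/|B|$ in the variable $\omega^2$ from the band edges and from both $\omega_j(d)^2$. Then its norm on $\C_d$ is $o(1)$.
\end{itemize}
\end{corollary}

\begin{proof}
The convergence in Theorem~\ref{thm:delta} is uniform over families of $f$ that are precompact in the supremum norm. For (i), take $f(\lambda)=(1-|\lambda-\lambda_j(d)|/\eta)_+$, for which $f(C_d)v^{(j)}=v^{(j)}$. For (ii), take $f(\lambda)=\min\{1,\dist(\lambda,Z)/\eta\}$, where $Z$ is the complement of $(a,b)\setminus\{\lambda_1(d),\lambda_2(d)\}$. Then $f(C_d)=0$, so $\|Pf(|B|A/\delta)\|\to0$, while $f(|B|A/\delta)$ fixes the given vector.
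\end{proof}

\section{Concluding remarks}

The two mid-gap frequencies are explained by the inequality $a<b$ between two capacitances of one resonator, together with the ordering of the Neumann and Dirichlet energies. The argument is insensitive to the size of the resonators and to the slow decay of their interactions, and it treats all dislocations alike. It also shows that there are exactly two frequencies and that they move monotonically.

For fixed $\delta>0$, Corollary~\ref{cor:delta} locates the response of the array up to a relative error that vanishes with $\delta$. We make no claim about the exact complex resonances, or about their radiative widths.

\appendix
\section{Absence of exact localized modes}

Here we show that mid-gap frequencies cannot be understood as exact real frequencies of \eqref{eq:helm}. Analytic Fredholm theory for the Floquet transform was used to exclude bound states in another geometry in \cite{HR}. We use the theorem in the following form \cite[Appendix C]{DZ}: an analytic family of Fredholm operators on a connected open set, invertible at one point, has a meromorphic inverse.

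Fix $R$ such that $\overline{\C_d}\subset\{|x'|<R\}$. We call a solution $u$ of \eqref{eq:helm} \emph{localized} if it is square integrable on every cylinder $\{|x'|<R'\}$. Its Fourier transform $\hat u(\xi,x')$ in $x_1$ then solves $\Delta_{x'}\hat u+(\omega^2-\xi^2)\hat u=0$ for $|x'|\geq R$. We call $u$ \emph{outgoing} if, for almost every $\xi$, the function $\hat u(\xi,\cdot)$ satisfies the Sommerfeld condition when $|\xi|<\omega$ and decays when $|\xi|>\omega$. This is the quasiperiodic radiation condition that \cite{ADH} imposes on the Floquet transform of $u$.

\begin{prop}\label{prop:rad}
Let $\delta>0$, $d\in\{L,2L,\dots\}$ and $0<\omega<\pi/L$. Suppose that the periodic problem has no non-zero antiperiodic solution at frequency $\omega$ that is $H^1$ on one period, as is the case for every $\omega$ in a band gap. Then every localized outgoing solution of \eqref{eq:helm} is zero.
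\end{prop}

\begin{proof}
By local elliptic estimates, $\nabla u$ is also square integrable on cylinders. Green's formula gives $\operatorname{Im}\int_{|x'|=R}\overline u\,\p_\nu u=0$. By Plancherel's theorem, this flux is an integral over $\xi$. A decaying solution contributes zero, and a non-zero Sommerfeld solution contributes a positive amount, by Rellich's lemma. Therefore
\begin{equation}\label{eq:noflux}
\hat u(\xi,x')=0\quad\text{for }|x'|\geq R\text{ and almost every }|\xi|<\omega.
\end{equation}

Let $Y=(\R/L\Z)\times\R^2$ and $u^\alpha(x)=\sum_mu(x+mL\bv)e^{-\iu\alpha(x_1+mL)}$. The Fourier coefficients of $u^\alpha$ in $x_1$ are $L^{-1}\hat u(\alpha+2\pi n/L,x')$. Outside the cylinder, each of them vanishes or decays exponentially, so $u^\alpha\in H^1(Y)$ for almost every $\alpha$. Since $\C_d$ is $\C_0$ with finitely many resonators removed, $\sigma_d-\sigma_0$ has compact support. Hence
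\[
\Lc^\alpha u^\alpha=f^\alpha,\qquad\Lc^\alpha=-(\nabla+\iu\alpha\bv)\cdot\sigma_0(\nabla+\iu\alpha\bv)-\omega^2\sigma_0:H^1(Y)\to H^1(Y)^*,
\]
where $f^\alpha$ is the transform of a compactly supported source, and so is entire in $\alpha$.

Let $I=\{\alpha\in\R:|\alpha|<2\pi/L-\omega\}$. For $w\in H^1(Y)$, let $\Pi w$ be the mean of $w$ in $x_1$, multiplied by the indicator function of $\{|x'|>R\}$. Set
\[
\widetilde\Lc^\alpha=\Lc^\alpha+\delta\big((\pi/L)^2-\alpha^2\big)\Pi.
\]
Outside the cylinder, $\Lc^\alpha$ acts on the $n$th coefficient as $\delta\big(-\Delta_{x'}+(\alpha+2\pi n/L)^2-\omega^2\big)$. For $\alpha\in I$, the constant term here is positive whenever $n\neq0$. For $n=0$, passing to $\widetilde\Lc^\alpha$ replaces it by $(\pi/L)^2-\omega^2>0$. Thus $\widetilde\Lc^\alpha$ is coercive modulo a compact operator for all $\alpha\in I$, and so is $\Lc^\alpha$ for $\alpha\in I$ with $|\alpha|>\omega$. At $\alpha=\pm\pi/L$ the two operators coincide, and they are injective by hypothesis, hence invertible. By the analytic Fredholm theorem, $w^\alpha=(\widetilde\Lc^\alpha)^{-1}f^\alpha$ is meromorphic near $I$, and $\Lc^\alpha$ is invertible for almost every $\alpha\in I$ with $|\alpha|>\omega$.

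For almost every $|\alpha|<\omega$, \eqref{eq:noflux} gives $\Pi u^\alpha=0$, so that $u^\alpha=w^\alpha$. The meromorphic function $\Pi w^\alpha$ therefore vanishes identically. It follows that $\Lc^\alpha w^\alpha=f^\alpha$ on $I$, and hence that $u^\alpha=w^\alpha$ almost everywhere on $I$. Consequently, on each interval $I+2\pi n/L$, the map $\xi\mapsto\hat u(\xi,\cdot)|_{|x'|>R}$ agrees almost everywhere with a meromorphic function. Consecutive intervals overlap because $\omega<\pi/L$, so \eqref{eq:noflux} extends to almost every $\xi\in\R$. Thus $u=0$ for $|x'|>R$. Unique continuation and the transmission conditions then give $u=0$ everywhere.
\end{proof}

\end{document}
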